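\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short proofs about saturation of $0$-$1$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{saturation function} of a $0$-$1$ matrix $P$ gives the least number of $1$ entries in an $m\times n$ matrix that is maximal among those avoiding $P$. Fulek and Keszegh showed that this function is either bounded or linear, both for square matrices and when one dimension is fixed. We give a short proof of their whole theorem, including a monotonicity statement whose proof was completed only later. Apart from the upper bound, everything is derived from one lemma about inserting a single empty row.

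We also replace the longest argument of their paper, a lower bound for the cyclically shifted identity matrix $J_k$, by one induction and a bijection. This gives the exact answer conjectured by Brualdi and Cao: for $m,n\ge k$, every maximal $m\times n$ matrix avoiding $J_k$ has $(k-1)(m+n-k+1)$ entries equal to $1$.
\end{abstract}

\section{Introduction}
Suppose that we keep adding elements to a combinatorial object for as long as this does not create some forbidden substructure. Extremal problems ask how long such a process can last, and saturation problems ask how early it can get stuck. In this note both the object and the forbidden substructure are $0$-$1$ matrices. We start with the two functions involved and then turn to what is known about them.

\bigskip
{\bf Extremal function.}
A \emph{pattern} is a $0$-$1$ matrix with at least one $1$ entry. An \emph{occurrence} of a $k\times l$ pattern $P$ in a $0$-$1$ matrix $M$ is a $k\times l$ submatrix of $M$ that has a $1$ entry wherever $P$ has one. If there is no occurrence, then $M$ \emph{avoids} $P$. The number of $1$ entries of a matrix is its \emph{weight}, and a row or column without $1$ entries is \emph{empty}. We write $ex(P,m,n)$ for the largest weight of an $m\times n$ matrix avoiding $P$.

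\bigskip
{\bf Saturation function.}
We call $M$ \emph{saturating} for $P$ if $M$ avoids $P$ but ceases to do so whenever one of its $0$ entries is changed to $1$. We write $sat(P,m,n)$ for the smallest weight of such an $m\times n$ matrix, and abbreviate $sat(P,n,n)$ to $sat(P,n)$.

\bigskip
{\bf History of the saturation problem.}
The problem goes back to Brualdi and Cao~\cite{BC}. They proved that for $m,n\ge k$ all $m\times n$ matrices saturating for the identity matrix $I_k$ have weight $(k-1)(m+n-k+1)$. They conjectured the same for the pattern $J_k$, obtained by moving the top row of $I_k$ to the bottom, and confirmed this for $k=3$.

The main theorem of Fulek and Keszegh~\cite[Theorem 1.3]{FK}, which is Theorem~\ref{thm:dichotomy} below, says that every saturation function is bounded or linear. Brahms, Duan, Geneson and Greene~\cite{BDGG} pointed out that the argument in~\cite{FK} does not cover the last assertion of this theorem, and proved that assertion using so-called witness matrices. A special case is due to Berendsohn~\cite{B1}. Bounded saturation functions turned out to be common: Geneson~\cite{G} showed that almost all permutation patterns have one, and Berendsohn~\cite{B2} determined exactly which permutation patterns do.

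Towards the conjecture about $J_k$, Fulek and Keszegh~\cite[Theorem 1.8]{FK} proved that for $m,n\ge k$,
\begin{equation}\label{eq:old}
sat(J_k,m,n)\ge (k-2)\max(m,n)+m+n-1-\frac{(k-2)(k-1)}{2}.
\end{equation}
Their proof finds a staircase of $1$ entries, assigns levels to the positions above it, and exchanges pieces of two polygonal paths in several cases. The last step was repaired in the arXiv version after Tsai found gaps in it.

\bigskip
{\bf Our results about saturation.}
We give self-contained proofs of both results of Fulek and Keszegh. The first one is the dichotomy.

\begin{theorem}[\cite{FK,BDGG}]\label{thm:dichotomy}
Let $P$ be a $k\times l$ pattern and let $m_0,n_0$ be fixed positive integers.
\begin{itemize}
\item[(a)] If $m\ge k-1$ or $n\ge l-1$,\footnote{This proviso is not spelled out in~\cite{FK}, but it is needed: for $m<k-1$ and $n<l-1$ the bound is smaller than $mn=sat(P,m,n)$.} then
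\[sat(P,m,n)\le (k-1)n+(l-1)m-(k-1)(l-1).\]
\item[(b)] Each of $sat(P,n)$ and $sat(P,m_0,n)$ is either $O(1)$ or $\Theta(n)$, and $sat(P,m,n_0)$ is either $O(1)$ or $\Theta(m)$.
\item[(c)] If $sat(P,m_0,n)$ is bounded, then so is $sat(P,m_1,n)$ for each $m_1>m_0$. If $sat(P,m,n_0)$ is bounded, then so is $sat(P,m,n_1)$ for each $n_1>n_0$.
\end{itemize}
\end{theorem}

The constructions behind our proof are known. The matrix for (a) and the idea of multiplying empty rows come from~\cite{FK}, and the sparse border column in (c) comes from~\cite{BDGG}. What we simplify is the argument, which was not long to begin with. We insert one row at a time into a band of $k$ empty rows. Avoidance and maximality then follow from the same remark, whether or not $P$ has empty rows. All three dichotomies reduce to a single inequality, so rows and columns never have to be multiplied simultaneously. Part (c) uses the same lemma and needs no theory of witnesses.

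For $J_k$ the proof is different from the one in~\cite{FK}, and it settles the conjecture of Brualdi and Cao.

\begin{theorem}\label{thm:jk}
If $m,n\ge k\ge 2$, then
\[sat(J_k,m,n)=ex(J_k,m,n)=(k-1)(m+n-k+1).\]
\end{theorem}

This implies~\eqref{eq:old}, as it exceeds that bound by $(k-2)\left(\min(m,n)-\frac{k+1}{2}\right)\ge0$.

We count the $0$ entries as crossings in a \emph{pipe dream}, a type of diagram introduced in~\cite{FoK,BB}. The closest earlier work concerns maximal fillings of polyominoes without long north-east chains, studied by Jonsson~\cite{J}. Serrano and Stump~\cite{SS} and Rubey~\cite{R} identified such fillings with pipe dreams; see also Pilaud and Pocchiola~\cite{PP}. Theorem~\ref{thm:jk} could also be deduced from this identification and the staircase lemma of~\cite{FK}, although we have not seen this recorded. However, the proof in~\cite{SS} rests on the duality between antidiagonals and pipe dreams~\cite{KM,JM}, and the one in~\cite{R} on a delicate analysis of local moves. We use none of these results. The instance of the duality that we need is Lemma~\ref{lem:pipes}, which we check one position at a time, in the manner of Tiskin's method for longest common subsequences~\cite{T}.

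\section{Saturation}

In this section $P$ is a $k\times l$ pattern, and saturating means saturating for $P$.

\begin{lemma}\label{lem:insert}
If a saturating matrix $M$ has $k$ consecutive empty rows, then the matrix $M'$ obtained by adding one more empty row next to them is saturating as well.
\end{lemma}

\begin{proof}
Deleting any one of these $k+1$ rows from $M'$ gives back $M$. An occurrence of $P$ would miss one of them, so $M'$ avoids $P$. Each $0$ entry of $M'$ also misses one of them, so it lies in a copy of $M$, where changing it to $1$ creates an occurrence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) The bound equals $mn-(m-k+1)(n-l+1)$. If $m<k$ or $n<l$, this is at least $mn$. Otherwise fix a $1$ entry of $P$. The positions that it can take in an $m\times n$ matrix form an $(m-k+1)\times(n-l+1)$ rectangle $Z$, so the matrix with $0$ entries exactly on $Z$ avoids $P$. If an entry of $Z$ is changed to $1$, then its row and column, together with the rows and columns missing $Z$, give an all-$1$ submatrix of size $k\times l$. Thus the matrix is saturating.

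(b) A matrix with $m$ rows and weight less than $\lfloor m/k\rfloor$ has $k$ consecutive empty rows. By Lemma~\ref{lem:insert},
\begin{equation}\label{eq:step}
sat(P,m,n)<\lfloor m/k\rfloor\quad\Longrightarrow\quad sat(P,m+1,n)\le sat(P,m,n).
\end{equation}
In particular, the premise passes from $m$ to $m+1$. So $sat(P,m,n_0)$ is either eventually non-increasing, and hence bounded, or always at least $\lfloor m/k\rfloor$, and hence linear by (a). Exchanging rows and columns gives the same for $sat(P,m_0,n)$. For $sat(P,n)$ use the threshold $\lfloor n/\max(k,l)\rfloor$: below it, \eqref{eq:step} and its column version give $sat(P,n+1)\le sat(P,n+1,n)\le sat(P,n)$.

(c) By symmetry it suffices to prove the second statement. As $sat(P,m,n_0)$ is bounded, some saturating matrix with $n_0$ columns has $k$ consecutive empty rows. Let $r$ be one of them. Changing the first entry of $r$ to $1$ would create an occurrence of $P$, with this entry as one of the $1$ entries required by the first column of $P$. Mark the other $1$ entries required by that column.

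Replace $r$ by $k$ copies of itself, which keeps the matrix saturating by Lemma~\ref{lem:insert}. Then attach $n_1-n_0$ new columns on the left, each with $1$ entries exactly in the rows of the marked entries. The result avoids $P$, since a new column has too few $1$ entries to be the first column of an occurrence. A $1$ entry placed anywhere in a copy of $r$ creates an occurrence: in an old column by saturation, and in a new column because that column can replace the first column of the occurrence above. So if we add $1$ entries until the matrix is saturating, the $k$ copies of $r$ stay empty. By Lemma~\ref{lem:insert}, $sat(P,m,n_1)$ is bounded.
\end{proof}

\section{Saturation of $J_k$}

\begin{figure}[h]
\[
J_4=\begin{pmatrix}&\bullet&&\\&&\bullet&\\&&&\bullet\\\bullet&&&\end{pmatrix}\quad
J'_4=\begin{pmatrix}&&\bullet&\\&\bullet&&\\\bullet&&&\\&&&\bullet\end{pmatrix}\qquad
\begin{tikzpicture}[baseline=0.3cm]
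\draw[gray] (0,0) rectangle (1,1);
\draw[thick,->] (0,0.5) -- (1,0.5);
\draw[thick,->] (0.5,0) -- (0.5,1);
\node at (0.5,-0.35) {$0$};
\draw[gray] (1.5,0) rectangle (2.5,1);
\draw[thick,->] (1.5,0.5) arc (-90:0:0.5);
\draw[thick,->] (2,0) arc (180:90:0.5);
\node at (2,-0.35) {$1$};
\end{tikzpicture}
\]
\caption{The patterns $J_4$ and $J'_4$, with dots for $1$ entries, and the pipes at a $0$ entry and at a $1$ entry.}
\label{fig:jk}
\end{figure}

Reversing the order of the columns turns $J_k$ into a symmetric pattern $J'_k$, see Figure~\ref{fig:jk}. Fix an $m\times n$ matrix $M$ saturating for $J'_k$, where $m,n\ge k\ge2$. The position $(x,y)$ is in row $x$ from the top and column $y$ from the left. We will match the $0$ entries of $M$ with the elements of
\[B=\{k-1,\dots,m-1\}\times\{k-1,\dots,n-1\}.\]

\begin{definition}
A \emph{chain} is a sequence of $1$ entries, each strictly above and strictly to the right of the previous one. The rectangle formed by the first $i$ rows and first $j$ columns is denoted by $R(i,j)$. We let $F$ be the set of positions that have a $1$ entry of $M$ strictly below and strictly to the right of them.
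\end{definition}

An occurrence of $J'_k$ amounts to a chain of length $k-1$ and a further $1$ entry, the \emph{corner}, strictly below and to the right of the whole chain. Thus, if $(i,j)\in F$, then $R(i,j)$ contains no chain of length $k-1$. Clearly also $R(i,j)\subseteq F$.

\begin{observation}\label{obs:basic}
The following hold.
\begin{itemize}
\item[(i)] Every position $(x,y)$ with $x+y\le k-1$ holds a $1$ entry.
\item[(ii)] If $(x,y)\notin F$ is a $0$ entry, then $(x-1,y-1)\in B\setminus F$.
\item[(iii)] If $p\in F$ is a $0$ entry, then for some $(i,j)\in F$, changing $p$ to $1$ creates a chain of length $k-1$ in $R(i,j)$. We say that such an $(i,j)$ \emph{blocks} $p$.
\end{itemize}
\end{observation}

\begin{proof}
Change a $0$ entry $(x,y)$ to $1$ and consider an occurrence of $J'_k$ that this creates. The coordinates of each $1$ entry of $J'_k$ add up to at least $k$, which gives (i). If $(x,y)\notin F$, then it must be the corner. So $R(x-1,y-1)$ contains a chain of length $k-1$, which gives (ii). If $(x,y)\in F$, then it is not the corner, as otherwise a $1$ entry of $M$ could replace it. Denoting the corner by $(i+1,j+1)$ gives (iii).
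\end{proof}

\begin{definition}
Draw each position as a square that is entered by two curves, one from the left and one from below. At a $0$ entry $p$ they go straight on and cross. At a $1$ entry they turn without meeting, as in Figure~\ref{fig:jk}. The curves join up into \emph{pipes}, which run upwards and to the right. The horizontal and the vertical pipe at a $0$ entry $p$ are denoted by $h_p$ and $v_p$.

The \emph{start} $s(g)$ of a pipe $g$ is the row in which it enters $M$ from the left, or $\infty$ if it enters from below. Its \emph{end} $e(g)$ is the column in which it leaves $M$ at the top, or $\infty$ if it leaves on the right.
\end{definition}

For $x\le i$, consider the rectangle formed by rows $x,\dots,i$ and columns $1,\dots,y$. Let $L_i(x,y)$ be the length of its longest chain, and let $N_i(x,y)$ be the number of pipes with start at most $i$ that leave it through its top side. Both numbers are taken to be $0$ if $x=i+1$ or $y=0$.

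\begin{lemma}\label{lem:pipes}
Let $p=(x,y)\in F$.
\begin{itemize}
\item[(i)] If $i\ge x$ and $(i,y)\in F$, then $L_i(x,y)=N_i(x,y)$.
\item[(ii)] If $p$ is a $0$ entry and $(i,j)$ blocks it, then $s(h_p)\le i<s(v_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts by induction on $y-x$. Take $i$ as in (i), and call a pipe \emph{red} if its start is at most $i$. Let $\alpha=1$ if the pipe entering $p$ from the left is not red, and let $\beta=1$ if the pipe entering $p$ from below is red. Otherwise these numbers are $0$. Put $t=L_i(x+1,y-1)=N_i(x+1,y-1)$.

The first $y-1$ positions of row $x$ receive $t$ red pipes from below and one from the left. Of these, $1-\alpha$ continue into $p$ and the rest leave upwards. With the induction hypothesis, this gives the first of the equations
\[L_i(x,y-1)=N_i(x,y-1)=t+\alpha,\qquad L_i(x+1,y)=N_i(x+1,y)=t+\beta,\]
and the second follows from the definition of $\beta$. (If $y=1$ then $t=\alpha=0$, and if $x=i$ then $t=\beta=0$.) A chain has at most one entry in the union of the top row and the last column of a rectangle. Hence
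\[
\begin{array}{lll}
L_i(x,y)=t+1, & N_i(x,y)=(t+\alpha)+(1-\alpha) & \text{if $p$ is a $1$ entry,}\\[2pt]
L_i(x,y)=t+\max(\alpha,\beta), & N_i(x,y)=(t+\alpha)+\beta & \text{if $p$ is a $0$ entry.}
\end{array}
\]
In the first case we are done, so let $p$ be a $0$ entry.

Suppose that $(i,j)$ blocks $p$. Then $p\in R(i,j)$, so the above applies to this $i$. The chain of length $k-1$ created in $R(i,j)$ has at most $t$ entries before $p$, and so at least $k-2-t$ after $p$. Appending the latter to a chain attaining $L_i(x,y)$ gives a chain of $M$ in $R(i,j)$, which has length at most $k-2$. Therefore $L_i(x,y)\le t$, that is, $\alpha=\beta=0$. This is (ii).

Some position does block $p$, so $s(h_p)<s(v_p)$. Consequently there is no $i$ for which $\alpha=\beta=1$, and (i) follows.
\end{proof}

Transposing $M$ gives another matrix saturating for $J'_k$. It has the same pipes, run backwards, with starts and ends exchanged and with $h_p$ and $v_p$ exchanged. So in Lemma~\ref{lem:pipes}(ii) we also have $e(v_p)\le j$.

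\begin{proof}[Proof of Theorem~\ref{thm:jk}]
If $(i,j)\in B\setminus F$, then $(i+1,j+1)$ is a $0$ entry outside $F$. Together with Observation~\ref{obs:basic}(ii), this matches the $0$ entries outside $F$ with $B\setminus F$. We claim that
\[\varphi(p)=\bigl(s(h_p),e(v_p)\bigr)\]
matches the $0$ entries in $F$ with $B\cap F$.

By Observation~\ref{obs:basic}(i), the pipe with start $r\le k-2$ zigzags through $1$ entries only and has end $r$. Call these $k-2$ pipes \emph{short}. If $(i,j)$ blocks $p$, then $\varphi(p)\in R(i,j)\subseteq F$ by Lemma~\ref{lem:pipes}(ii) and its transpose. Neither $h_p$ nor $v_p$ is short, and $F$ misses the last row and column, so $\varphi(p)\in B\cap F$.

Conversely, let $(a,c)\in B\cap F$, let $h$ be the pipe with start $a$, and let $v$ be the pipe with end $c$. The number of pipes with start at most $a$ and end at most $c$ is $N_a(1,c)=L_a(1,c)\le k-2$, so these are just the short pipes. Thus $e(h)>c$ and $s(v)>a$. In other words, $h$ traverses $R(a,c)$ from its left side to its right side, and $v$ traverses it from bottom to top. All their crossings lie in $R(a,c)\subseteq F$, since $h$ stays in the first $a$ rows and $v$ in the first $c$ columns. As $s(h)<s(v)$, Lemma~\ref{lem:pipes}(ii) shows that $h$ is horizontal at each crossing, so each crossing takes $v$ from below $h$ to above $h$. Hence they cross exactly once, and this crossing is the unique preimage of $(a,c)$.

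It follows that every matrix saturating for $J'_k$, and so also every matrix saturating for $J_k$, has weight
\[mn-|B|=mn-(m-k+1)(n-k+1)=(k-1)(m+n-k+1).\]
A heaviest matrix avoiding $J_k$ is saturating, so this is the value of both functions.
\end{proof}

\section{Discussion}

Inequality~\eqref{eq:step} shows that each function in Theorem~\ref{thm:dichotomy}(b) is eventually constant if it is bounded. It gives no bound on the size at which the function first drops below the linear threshold. So it does not answer the question from~\cite{FK} of whether boundedness of $sat(P,n)$ is decidable.

Theorem~\ref{thm:jk} extends to a larger family. Fulek and Keszegh~\cite[Theorem 1.9]{FK} proved that if $P'$ is block diagonal with blocks $A$ and $I_1$, and $P$ is block diagonal with blocks $A$ and $I_2$, then $sat(P,m,n)=sat(P',m-1,n-1)+m+n-1$, and likewise for $ex$. Start from $J'_k$ and apply this repeatedly. For every $K\times K$ block diagonal pattern made of a reflected identity matrix followed by an identity matrix, both functions then equal $(K-1)(m+n-K+1)$ when $m,n\ge K$. Up to reflection, these are the patterns of~\cite[Corollary 1.10]{FK}. It would be interesting to know for which other permutation patterns all saturating matrices of a given size have the same weight.

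\end{document}
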